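\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathscr H}
\newcommand{\hh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\title{\textbf{Essential self-adjointness of locally semi-bounded operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griesemer and Ku{\ss}maul recently turned the Wienholtz--Simader method into an abstract criterion for essential self-adjointness of semi-bounded operators. We prove a criterion that contains theirs and also applies without a global lower bound, without nested localization operators, and without a relative bound on the double commutators. For bounded double commutators we find the optimal rate at which the local lower bounds may deteriorate. As an application we determine, for all $\alpha>0$ and in all dimensions, when lower bounds $(-\Delta)^{\alpha/2}+V\ge-\lambda(R)$ on the balls of radius $R$ force essential self-adjointness: this happens if and only if $\alpha\le2$ and $\int^\infty\lambda(R)^{1/\alpha-1}dR=\infty$. In particular, the Povzner--Wienholtz theorem fails for every order $\alpha>2$. We also treat magnetic Schr\"odinger operators and Pauli--Fierz Hamiltonians that are unbounded below.
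\end{abstract}

\section{Introduction}\label{sec:intro}

Let $H$ be a symmetric operator on a dense subspace $\DD$ of a complex Hilbert space $\HH$. Given localization operators $\chi_n$ that leave $\DD$ invariant and tend to the identity, we write
\[
 C_n=[\chi_n,[\chi_n,H]],\qquad \ph_n=\chi_n(1-\chi_n).
\]
Griesemer and Ku{\ss}maul \cite[Theorem 2.1]{GK} proved that an operator $H\ge1$ is essentially self-adjoint if every $u\in\ker H^*$ lies locally in a suitable form domain and satisfies $\liminf|\sprod{u}{\overline{C_n}u}|=0$. They also assume that the $\chi_n$ are nested and that several relative bounds hold, among them an operator bound on $C_n$. We show that a lower bound on $H$ is needed only on the transition layers $\ph_n\DD$, and we determine how fast it may tend to $-\infty$.

Our main result is Theorem~\ref{thm:main}. It takes its simplest form when the $C_n$ are bounded. Consider the following hypotheses, in which $b_n$ and $\lambda_n$ are positive numbers.
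\begin{itemize}
\item[(a)] $0\le\chi_n\le1$, $\chi_n\DD\subset\DD$, and $\chi_n\to1$ strongly.
\item[(b)] $H$ is bounded below on some subspace $\DD_n$ with $\chi_n\DD\subset\DD_n\subset\DD$. No uniformity in $n$ is required. We denote by $Q_n\subset\HH$ the completion of $\DD_n$ in the form norm.
\item[(c)] $\|C_n\|\le b_n$, and $H\ge-\lambda_n$ on $\ph_n\DD$.
\item[(d)] After passing to a subsequence, $\sup_nb_n<\infty$, and either $\sup_n\lambda_nb_n<\infty$, or $\sum_n\ph_n^2$ is a bounded operator and
\begin{equation}\label{carleman}
 \sum_n\frac1{\sqrt{\lambda_nb_n}}=\infty .
\end{equation}
\end{itemize}

\begin{theorem}\label{thm:simple}
Under Hypotheses (a)--(d), $H$ is essentially self-adjoint if and only if
\begin{equation}\label{locreg}
 \chi_nD(H^*)\subset Q_n\qquad(n\in\N).
\end{equation}
\end{theorem}

The sum $\sum\ph_n^2$ is bounded whenever the layers are mutually orthogonal. In that case (d) cannot be weakened at all: for \emph{every} pair of sequences $(b_n),(\lambda_n)$ that violates it, the appendix gives an operator that satisfies the other hypotheses and \eqref{locreg} but is not essentially self-adjoint. If $H$ is bounded below, one may take $\DD_n=\DD$, and (d) only asks that $\liminf b_n<\infty$.

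The method of Wienholtz and Simader \cite{Wien,Sim}, on which \cite{GK} rests, works at a real point below the spectrum. Here there is no such point, so we take $H^*u=zu$ with $z\notin\R$ and estimate the flux of $u$ through the $n$th layer. With $v=\chi_n\ph_nu$, the function
\[
 E(t)=\sprod{e^{it\chi_n}v}{(H+\lambda_n)e^{it\chi_n}v}
\]
is non-negative, and $|E''|\le b_n\|v\|^2$. Hence $E'(0)^2\le2b_n\|v\|^2E(0)$, by the elementary inequality associated with Landau and Glaeser \cite{Gla}. Two polynomial identities show that, up to controlled errors, $E(0)$ equals $\lambda_n\|v\|^2$ and $E'(0)$ is a fixed multiple of $\Ima z\,\|u\|^2$. These identities contain only terms of degree at least three in $\chi_n$. For this reason they can be justified by approximating $\chi_nu$ rather than $u$, and neither nesting nor an operator bound on $C_n$ is needed.

The general form of the estimate is sharp for non-local operators as well. Let $B_R\subset\R^d$ be the open ball of radius $R$ about the origin.

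\begin{theorem}\label{thm:phase}
Let $d\ge1$, $\alpha>0$, and let $\lambda:(0,\infty)\to[1,\infty)$ be non-decreasing. The following are equivalent.
\begin{itemize}
\item[(i)] If $V\in C^\infty(\R^d;\R)$ and $H=(-\Delta)^{\alpha/2}+V\ge-\lambda(R)$ on $C_0^\infty(B_R)$ for all $R>0$, then $H$ is essentially self-adjoint on $C_0^\infty(\R^d)$.
\item[(ii)] $\alpha\le2$ and $\int_1^\infty\lambda(R)^{1/\alpha-1}dR=\infty$.
\end{itemize}
\end{theorem}

Thus there is no restriction for $\alpha\le1$, and for $1<\alpha\le2$ the critical power is $\lambda(R)\sim R^{\alpha/(\alpha-1)}$. For $\alpha>2$ even $H\ge0$ is not enough.

For $\alpha=2$ such results are classical. The semi-bounded case is due to Povzner and Wienholtz \cite{Pov,Wien}, the integral condition goes back to Titchmarsh and Sears \cite{Sears}, and conditions on layers go back to Hartman and Ismagilov \cite{Har,Ism}. Lower bounds on the operator in place of the potential occur in \cite{RB,Kato,FL}; see \cite{BMS} for the history. That no growth restriction is needed for $\alpha=1$ is known too, see \cite{Ich}. Earlier abstract criteria of Thaller \cite{Tha} and J{\o}rgensen \cite{Jor76,Jor00} use bounded first commutators and off-diagonal blocks with respect to projections, respectively. Theorem~\ref{thm:simple} makes no assumption on $[\chi_n,H]$. We are not aware of earlier versions of Theorem~\ref{thm:phase} for $1<\alpha<2$ or $\alpha>2$. Differential operators of higher order are studied in \cite{Ism,BR,Bru}; as we have not seen the full texts of these papers, we claim no priority when $\alpha$ is an even integer.

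Section~\ref{sec:abstract} contains the main theorem and the proof of Theorem~\ref{thm:simple}. Sections~\ref{sec:schr} and~\ref{sec:pf} give the applications, including the implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:phase} for singular potentials. The converse implication and the optimality of (d) are proved in the appendix.

\section{The abstract argument}\label{sec:abstract}

Inner products are linear in the second argument. Let $H$ be symmetric on $\DD$. The operators $C_n$ may now be unbounded. We assume:
\begin{itemize}
\item[(A)] $0\le\chi_n\le1$, $\chi_n\DD\subset\DD$, and $\chi_n\to1$ strongly.
\item[(B)] For each $n$ there is a Banach space $Y_n$, continuously embedded in $\HH$, on which $\chi_n$ acts as a bounded operator. It has a dense, $\chi_n$-invariant subspace $\DD_n\subset\DD$ on which $|\sprod{\eta}{H\eta}|\le c_n\|\eta\|_{Y_n}^2$.
\item[(C)] $H\ge-\lambda_n$ on $\ph_n\DD_n$, where $\lambda_n\ge0$.
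\end{itemize}
Let $q_n$ be the bounded Hermitian form on $Y_n$ that extends the form of $H$ on $\DD_n$. Then $q_n(v,\eta)=\sprod{v}{H\eta}$ for $v\in Y_n$ and $\eta\in\DD_n$. We call $u\in D(H^*)$ \emph{locally regular} if $\chi_nu\in Y_n$ for all $n$.

Let $u$ be locally regular, and let $v\in Y_n$ or $v=u$. Expanding the double commutator shows that $\eta\mapsto\sprod{v}{C_n\eta}$ extends continuously from $\DD_n$ to $Y_n$. The extension is
\begin{equation}\label{Cform}
 C_n(v,w)=q_n(\chi_n^2v,w)-2q_n(\chi_nv,\chi_nw)+q_n(v,\chi_n^2w)\qquad(w\in Y_n),
\end{equation}
where, for $v=u$, the last term stands for $\sprod{H^*u}{\chi_n^2w}$. With $v_{n,t}=e^{it\chi_n}\chi_n\ph_nu\in Y_n$, the following quantities are therefore defined without any further assumption:
\begin{align*}
 \gamma_n(u)&=\max\big\{|C_n(\chi_n^ju,\chi_n^ku)|:\ j\ge0,\ k\ge1,\ j+k\le5\big\},\\
 \sigma_n(u)&=\inf_{T\ge1}\Big(\frac{\lambda_n}{T}\|v_{n,0}\|^2+\sup_{|t|\le T}\Big|\int_0^tC_n(v_{n,s},v_{n,s})\,ds\Big|\Big).
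\end{align*}

\begin{theorem}\label{thm:main}
Assume (A)--(C), and let $u\in D(H^*)$ be locally regular.
\begin{itemize}
\item[(i)] If $H^*u=zu$, then, with a universal constant $c$,
\begin{equation}\label{main}
 |\Ima z|\,\|u\|^2\le c\,\liminf_{n\to\infty}\big(\gamma_n(u)+\sigma_n(u)\big).
\end{equation}
\item[(ii)] If $H\ge1$, $H^*u=0$ and $\liminf\gamma_n(u)<\infty$, then $u=0$.
\item[(iii)] Let $H\ge1$ and $H^*u=0$. Suppose there are bounded self-adjoint operators $\tilde\chi_n$ with $\tilde\chi_n\DD\subset\DD$ and $\chi_n\tilde\chi_n=\chi_n$, such that $\tilde\chi_nu\in Y_n$ and $u,\tilde\chi_nu\in D(\overline{C_n})$. If $\limsup\sprod{u}{\overline{C_n}u}>-\infty$, then $u=0$.
\end{itemize}
In particular, $H$ is essentially self-adjoint if, for some $z\notin\R$, all vectors in $\ker(H^*-z)$ and $\ker(H^*-\bar z)$ are locally regular and make the right side of \eqref{main} vanish. The same is true if $H\ge1$ and (ii) or (iii) applies to every $u\in\ker H^*$.
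\end{theorem}

\noindent\emph{Remarks.}
\begin{enumerate}
\item Part (iii) contains \cite[Theorem 2.1]{GK}. Besides (A), that theorem assumes $H\ge1$, $\chi_n=\chi_{2k}\chi_n$ for $k\ge n$, and that there is a self-adjoint $H_0\ge1$ with form core $\DD$ such that $\chi_n\ker H^*\subset Q(H_0)$ and, on $\DD$,
\[
 \chi_n(H_0+H)\chi_n\le c_nH_0,\qquad \|C_n\eta\|\le c_n\big(\|H_0^{1/2}\chi_{2n}\eta\|+\|\eta\|\big).
\]
Take $\tilde\chi_n=\chi_{2n}$, $\DD_n=\chi_{2n}\DD$, and let $Y_n$ be the closure of $\DD_n$ in $Q(H_0)$. Since $\chi_{4n}=1$ on $\DD_n$, (B) holds. For $u\in\ker H^*$ we have $\chi_{2n}u=\chi_{2n}\chi_{4n}u\in Y_n$, and hence $\chi_nu\in Y_n$. Finally $Q(H_0)\subset D(\overline{C_n})$ and $C_n(1-\chi_{4n})$ is bounded, so $u,\chi_{2n}u\in D(\overline{C_n})$. Thus the remaining hypothesis of \cite{GK}, $\liminf|\sprod{u}{\overline{C_n}u}|=0$, can be relaxed to a one-sided bound along a subsequence.
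\item Parts (i) and (ii) assume no relation between different $\chi_n$, which need not commute, and no relative bound on $C_n$. Part (i) needs no lower bound on $H$ outside the layers.
\end{enumerate}

\begin{proof}
(i) We use Lemma~\ref{lem:flux} below. By (A), $F(\chi_n)u\to F(1)u=u/105$ and $\ph_nu\to0$. So \eqref{main} follows from \eqref{flux}.

For (ii) and (iii), note that $H\ge1$ and (B) imply that $Y_n$ lies in the Friedrichs form domain $Q(H)$ and that $q_n$ is a restriction of the closed form. It suffices to show that a subsequence of $(\chi_n^2u)$ or of $(\chi_nu)$ is bounded in $Q(H)$. Indeed, then $u\in Q(H)$, and $u$ is orthogonal to $\DD$ in $Q(H)$, so $u=0$. For (ii) the required bound is \eqref{square}.

(iii) We drop the index $n$ and put $u_1=\tilde\chi u$, $u_0=u-u_1$. Since $\chi(1-\tilde\chi)=0$,
\[
 \sprod{\overline Cu_0}{(1-\tilde\chi)\eta}=\sprod{\chi^2u_0}{H(1-\tilde\chi)\eta}=0\qquad(\eta\in\DD).
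\]
Letting $\eta\to u$ in $\HH$ gives $\sprod{\overline Cu_0}{u_0}=0$. Moreover, $C(v,u_1)=\sprod{\overline Cv}{u_1}$ for $v=u$ and $v=u_1$. By \eqref{Cform}, $\chi u_1=\chi u$ and $H^*u=0$, we get
\[
 \sprod{u}{\overline Cu}=2\Rea C(u,u_1)-C(u_1,u_1)=-2q(\chi u,\chi u).
\]
This gives the required bound.
\end{proof}

\begin{lemma}\label{lem:flux}
Assume (A)--(C), let $u\in D(H^*)$ be locally regular, and let $F(x)=\int_0^xy^4(1-y)^2dy$. With a universal constant $c$,
\begin{align}
 q_n(\chi_n^2u,\chi_n^2u)&\le\Rea\sprod{H^*u}{\chi_n^4u}+2\gamma_n(u),\label{square}\\
 2|\Ima\sprod{H^*u}{F(\chi_n)u}|&\le\sigma_n(u)+c\,\gamma_n(u)+\|H^*u\|\,\|\ph_nu\|.\label{flux}
\end{align}
\end{lemma}

\begin{proof}
We drop the index $n$. Define a linear functional $\mm$ on the polynomials in $x,y$ without constant term by
\[
 \mm(x^jy^k)=q(\chi^ju,\chi^ku),\qquad \mm(y^k)=\overline{\mm(x^k)}=\sprod{H^*u}{\chi^ku}\qquad(j,k\ge1).
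\]
By \eqref{Cform}, $\mm\big((x-y)^2x^jy^k\big)=C(\chi^ju,\chi^ku)$ for $j\ge0$ and $k\ge1$. Exchanging $x$ and $y$ conjugates the left side, which takes care of the case $j\ge1$, $k=0$. Hence
\begin{equation}\label{division}
 \big|\mm\big((x-y)^2R\big)\big|\le|R|_1\,\gamma(u)\qquad\text{if }\deg R\le5\text{ and }R(0,0)=0,
\end{equation}
where $|R|_1$ is the sum of the moduli of the coefficients of $R$. The choice $R=(x+y)^2$ gives \eqref{square}.

Let $p(x)=x^2(1-x)$, so that $F'=p^2$ and $v_t=e^{it\chi}p(\chi)u$. The polynomials
\[
 \big(p(x)-p(y)\big)^2\qquad\text{and}\qquad F(y)-F(x)-(y-x)p(x)p(y)
\]
vanish to second order on $x=y$, and all their monomials have degree between $4$ and $7$. So \eqref{division} applies to both:
\begin{align}
 \big|q(v_0,v_0)-\Rea\sprod{H^*u}{p(\chi)^2u}\big|&\le c\,\gamma(u),\label{energy}\\
 \big|2i\Ima\sprod{H^*u}{F(\chi)u}-q(v_0,\chi v_0)+q(\chi v_0,v_0)\big|&\le c\,\gamma(u).\label{current}
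\end{align}

Put $E(t)=q(v_t,v_t)+\lambda\|v_0\|^2$. We have $\|v_t\|=\|v_0\|$, and $v_t\in\ph Y$ is a limit in $Y$ of elements of $\ph\DD_n$. Thus $E\ge0$ by (C). Since $\chi$ is bounded on $Y$, the function $E$ is smooth, with
\[
 E'(t)=i\big(q(v_t,\chi v_t)-q(\chi v_t,v_t)\big),\qquad E''(t)=-C(v_t,v_t).
\]
From $E(\pm T)\ge0$ we obtain, for $T\ge1$,
\[
 |E'(0)|\le\frac{E(0)}T+\sup_{|t|\le T}|E'(t)-E'(0)|.
\]
By \eqref{energy}, $E(0)\le\lambda\|v_0\|^2+\|H^*u\|\|\ph u\|+c\gamma(u)$. Taking the infimum over $T$ yields $|E'(0)|\le\sigma(u)+\|H^*u\|\|\ph u\|+c\gamma(u)$. Together with \eqref{current} this proves \eqref{flux}.
\end{proof}

The next lemma shows that a bounded double commutator makes $\chi_n$ bounded on the form domain, a property that is assumed separately in \cite{GK}. The doubling argument is modelled on the Krein--Lax theorem on symmetrizable operators \cite{Lax}.

\begin{lemma}\label{lem:auto}
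Let $0\le\chi\le1$, $\chi\DD\subset\DD$ and $\|[\chi,[\chi,H]]\|\le b$. If $H\ge0$ on a $\chi$-invariant subspace $\DD_0\subset\DD$, then $\chi H\chi\le4H+b$ on $\DD_0$.
\end{lemma}

\begin{proof}
With $C=[\chi,[\chi,H]]$, the operator $[\chi^k,[\chi^k,H]]=\sum_{i,j=0}^{k-1}\chi^{i+j}C\chi^{2k-2-i-j}$ has norm at most $k^2b$. For a unit vector $\eta\in\DD_0$ and $a_k=\sprod{\chi^k\eta}{H\chi^k\eta}$ it follows that
\begin{equation}\label{ims}
 a_k\le\Rea\sprod{H\eta}{\chi^{2k}\eta}+\tfrac12k^2b.
\end{equation}
The first term on the right is at most $\|H\eta\|$, so $M=\sup_{k\ge1}a_k/k^2$ is finite. That term is also at most $\sqrt{a_0a_{2k}}\le2k\sqrt{a_0M}$. Therefore $M\le2\sqrt{a_0M}+b/2\le M/2+2a_0+b/2$, and $a_1\le M\le4a_0+b$.
\end{proof}

For the applications, suppose that (a) and (c) of the introduction hold. Let $\sigma_n>0$ be any numbers with
\begin{equation}\label{sigma}
 \sigma_n\ge\inf_{T\ge1}\Big(\frac{\lambda_n}T+\sup_{|t|\le T}\Big\|\int_0^te^{-is\chi_n}\overline{C_n}e^{is\chi_n}ds\Big\|\Big).
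\end{equation}
The choice $T=1+\sqrt{\lambda_n/b_n}$ shows that
\begin{equation}\label{sigma-simple}
 \sigma_n=b_n+2\sqrt{\lambda_nb_n}
\end{equation}
is always admissible.

\begin{corollary}\label{cor}
Assume (a), (c) and one of the following growth conditions:
\begin{itemize}
\item[(G1)] $\sup_n(b_n+\sigma_n)<\infty$.
\item[(G2)] $\sup_nb_n<\infty$, $\sum_n\ph_n^2$ is bounded, and $\sum_n1/\sigma_n=\infty$.
\item[(G3)] $\sum_n1/(b_n+\sigma_n)=\infty$, and there are mutually orthogonal projections $P_n$ with $[P_n,\chi_n]=0$, $\ph_n=P_n\ph_n$ and $\overline{C_n}=P_n\overline{C_n}P_n$.
\end{itemize}
Assume also one of the following local conditions:
\begin{itemize}
\item[(L1)] (b) and \eqref{locreg} hold.
\item[(L2)] $\chi_n=\rho_n^2$, where $0\le\rho_n\le1$, $\rho_n\DD\subset\DD$ and $[\rho_n,[\rho_n,H]]$ is bounded. There are operators $H_n$, essentially self-adjoint and bounded below on $\DD$, such that for $\eta\in\DD$
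\[
 H\rho_n\eta=H_n\rho_n\eta,\qquad\|[\rho_n,H_n]\eta\|^2\le c_n\sprod{\eta}{H_n\eta}+d_n\|\eta\|^2 .
\]
\end{itemize}
Then $H$ is essentially self-adjoint.
\end{corollary}

\begin{proof}
Assume (L1). Lemma~\ref{lem:auto}, applied to $H$ plus a constant, gives (B) with $Y_n=Q_n$. Every $u\in D(H^*)$ is locally regular, and
\[
 \gamma_n(u)\le b_n\|u\|^2,\qquad\sigma_n(u)\le\sigma_n\|\ph_nu\|^2.
\]
Under (G1) or (G2) we have $\liminf\sigma_n\|\ph_nu\|^2=0$, because $\ph_nu\to0$ or $\sum\|\ph_nu\|^2<\infty$, respectively. So \eqref{main} shows that $\ker(H^*-z)=\{0\}$ whenever $|\Ima z|>c\sup b_n$. Under (G3), $\gamma_n(u)+\sigma_n(u)\le(b_n+\sigma_n)\|P_nu\|^2$, which has lower limit zero. In each case both deficiency indices vanish.

Now assume (L2). We verify (L1) with $\DD_n=\rho_n\DD$, on which $H=H_n$ is bounded below. The first step is the argument of \cite[Proposition 2.4]{GK}. Choose $\mu$ with $H_n+\mu\ge1$. For $u\in D(H^*)$,
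\[
 \sprod{\rho_nu}{(H_n+\mu)\eta}=\sprod{u}{[\rho_n,H_n]\eta}+\sprod{(H^*+\mu)u}{\rho_n\eta}
\]
is continuous in $\eta\in\DD$ for the norm of $Q(H_n)$. Hence it equals $\sprod{w}{(H_n+\mu)\eta}$ for some $w\in Q(H_n)$. As $(H_n+\mu)\DD$ is dense, $\rho_nu=w\in Q(H_n)$. By symmetry $\rho_nH=\rho_nH_n$ on $\DD$, so $[\rho_n,[\rho_n,H_n]]=[\rho_n,[\rho_n,H]]$ is bounded. By Lemma~\ref{lem:auto}, $\rho_n$ maps $Q(H_n)$ into the form closure $Q_n$ of $\rho_n\DD$. Thus $\chi_nu\in Q_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Sufficiency of \eqref{locreg} follows from Corollary~\ref{cor} and \eqref{sigma-simple}, applied to the subsequence in (d). Conversely, as in \eqref{ims},
\[
 \sprod{\chi_n\eta}{H\chi_n\eta}\le\|H\eta\|\|\eta\|+\tfrac12b_n\|\eta\|^2\qquad(\eta\in\DD).
\]
Hence $\chi_nD(\overline H)\subset Q_n$, which is \eqref{locreg} if $\overline H=H^*$.
\end{proof}

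\section{Schr\"odinger operators}\label{sec:schr}

Throughout this section $\DD=C_0^\infty(\R^d)$ and $V_\pm=\max(\pm V,0)$.

\subsection{Magnetic Schr\"odinger operators}

We use the following two conditions.
\begin{itemize}
\item[(V)] $V\in L^2_{\rm loc}(\R^d;\R)$, and for each compact $K$ the operator $1_KV_-$ has $\Delta$-bound less than one.
\item[(S)] There are disjoint shells $\Sigma_n=\{R_n<|x|<R_n+\ell_n\}$ with $R_n\to\infty$, and numbers $\lambda_n>0$, such that $H\ge-\lambda_n$ on the elements of $\DD$ supported in $\Sigma_n$, and
\[
 \sum_n\min\big\{\ell_n^2,\ \ell_n\lambda_n^{-1/2}\big\}=\infty .
\]
\end{itemize}

\begin{theorem}\label{thm:mag}
Let $A\in L^4_{\rm loc}(\R^d;\R^d)$ with $\dv A\in L^2_{\rm loc}(\R^d)$. If $H=(-i\nabla+A)^2+V$ satisfies (V) and (S), then it is essentially self-adjoint on $\DD$.
\end{theorem}

\noindent\emph{Remark.} Condition (S) is of Hartman--Ismagilov type, and for regular coefficients such criteria are classical. Every semi-bounded $H$ satisfies (S); that case is \cite[Theorem 3.1]{GK}.

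\begin{proof}
Choose smooth $0\le\rho_n\le1$ with $\rho_n=1$ for $|x|\le R_n+\ell_n/3$, $\rho_n=0$ for $|x|\ge R_n+2\ell_n/3$, and $|\nabla\rho_n|\le c/\ell_n$. Let $\chi_n=\rho_n^2$. Since $[f,[f,H]]=-2|\nabla f|^2$ for real $f\in C_0^\infty$, we may take $b_n=c\ell_n^{-2}$. By (S) and \eqref{sigma-simple}, (G3) holds with $P_n=1_{\Sigma_n}$.

To check (L2), let $\Pi=-i\nabla+A$, $V_n=V_+-1_{\{|x|\le R_n+\ell_n\}}V_-$ and $H_n=\Pi^2+V_n$. By \cite[Theorem 3]{LS}, an operator of this form is essentially self-adjoint and bounded below on $\DD$ if the negative part of its potential has $\Delta$-bound less than one. This applies to $H_n$ and, for small $\eps>0$, to
\[
 (1+\eps)H_n-\eps\Pi^2=\Pi^2+(1+\eps)V_n .
\]
So $\|\Pi\eta\|$ is bounded by the form norm of $H_n$. The same then holds for $[\rho_n,H_n]\eta=2i\nabla\rho_n\cdot\Pi\eta+(\Delta\rho_n)\eta$, and Corollary~\ref{cor} applies.
\end{proof}

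\subsection{Fractional and pseudo-relativistic Schr\"odinger operators}

Let $D=-i\nabla$. The next theorem contains the implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:phase}.

\begin{theorem}\label{thm:frac}
Let $0<\alpha\le2$ and $V\in L^2_{\rm loc}(\R^d;\R)$. Suppose that $1_KV$ has $|D|^\alpha$-bound less than one for each compact $K$, and let $H=|D|^\alpha+V$. If $\alpha>1$, suppose in addition that $H\ge-\lambda(R)$ on $C_0^\infty(B_R)$, where $\lambda\ge1$ is non-decreasing and $\int_1^\infty\lambda^{1/\alpha-1}dR=\infty$. Then $H$ is essentially self-adjoint on $\DD$.
\end{theorem}

\noindent\emph{Remarks.}
\begin{enumerate}
\item For $1<\alpha<2$, the bound \eqref{sigma-simple} would only reach $\lambda(R)\sim R^\alpha$. The sharp exponent $\alpha/(\alpha-1)$ comes from cancellation in the integral in \eqref{sigma}.
\item The proof for $\alpha\le1$ applies to $f(D)+V$ with any Lipschitz function $f\ge0$, such as $\sqrt{\xi^2+m^2}$. Hence the assumption of semi-boundedness can be deleted from \cite[Theorem 3.5]{GK}.
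\end{enumerate}

\begin{proof}
Fix $\rho\in C_0^\infty(B_2;[0,1])$ with $\rho=1$ on $B_1$. Let $R_n=2^n$, $\rho_n=\rho(\cdot/R_n)$ and $\chi_n=\rho_n^2$. Then $\sum\ph_n^2\le1$. Write $\chi_n$ as a Fourier integral and use $[e^{ik\cdot x},f(D)]=e^{ik\cdot x}(f(D)-f(D+k))$ once or twice, as in \cite[Lemma 3.4]{GK}. This gives
\begin{equation}\label{fourier}
 \|[\chi_n,f(D)]\|\le cR_n^{-1}\|\nabla f\|_\infty,\qquad\|[\chi_n,[\chi_n,f(D)]]\|\le cR_n^{-2}\|\nabla^2f\|_\infty,
\end{equation}
and the same bounds hold for $\rho_n$. For bounded $B$ we have
\begin{equation}\label{cancel}
 \Big\|\int_0^te^{-is\chi_n}[\chi_n,B]e^{is\chi_n}ds\Big\|=\|e^{-it\chi_n}Be^{it\chi_n}-B\|\le2\|B\|.
\end{equation}

If $\alpha\le1$, then $|\xi|^\alpha$ is the sum of a Lipschitz function and a bounded function, so $B=[\chi_n,H]$ is bounded uniformly in $n$. The operator $H$ is bounded below on each $C_0^\infty(B_R)$, by Kato--Rellich. Using \eqref{cancel} and letting $T\to\infty$ in \eqref{sigma}, we obtain (G1).

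If $1<\alpha\le2$, write $|\xi|^\alpha=f_1+f_2$ with $f_2(\xi)=|\xi|^\alpha\rho(\xi/\kappa)$ and $\kappa\ge1$. By scaling, $\|\nabla^2f_1\|_\infty\le c\kappa^{\alpha-2}$ and $\|\nabla f_2\|_\infty\le c\kappa^{\alpha-1}$. For $\kappa=1$, \eqref{fourier} shows that $\sup\|C_n\|<\infty$. Now take $\lambda_n=\lambda(2R_n)$, $\kappa=\lambda_n^{1/\alpha}$ and $T=\kappa R_n$. By \eqref{fourier} and \eqref{cancel}, the right side of \eqref{sigma} is at most
\[
 \frac{\lambda_n}T+c\,\frac{T\kappa^{\alpha-2}}{R_n^2}+c\,\frac{\kappa^{\alpha-1}}{R_n}=c'\,\frac{\lambda_n^{1-1/\alpha}}{R_n}=:\sigma_n .
\]
Since $\int_{2R_n}^{4R_n}\lambda^{1/\alpha-1}dR\le2c'/\sigma_n$, condition (G2) holds.

For (L2), let $H_n=|D|^\alpha+1_{\{|x|\le2R_n\}}V$. By Kato--Rellich, $H_n$ is essentially self-adjoint and bounded below on $\DD$, and its form norm is equivalent to the norm of $H^{\alpha/2}(\R^d)$. Because $\alpha-1\le\alpha/2$,
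\[
 \big||\xi+k|^\alpha-|\xi|^\alpha\big|\le c(1+|k|)^2(1+|\xi|)^{\alpha/2}.
\]
So $[\rho_n,H_n]$ is bounded from $H^{\alpha/2}$ to $L^2$, and Corollary~\ref{cor} applies.
\end{proof}

\section{Essential self-adjointness of Pauli--Fierz Hamiltonians}\label{sec:pf}

Let $\mathcal F$ be the bosonic Fock space over a separable Hilbert space $\hh$, and let $\omega\ge0$ be self-adjoint in $\hh$. Let $\DD_f\subset\mathcal F$ be the algebraic finite particle space over a core of $\omega$. On $\DD=C_0^\infty(\R^d)\otimes\DD_f$ we consider
\[
 H=(-i\nabla+A)^2+d\Gamma(\omega)+V,\qquad A_j(x)=a^*(G_j(x))+a(G_j(x)).
\]
By \cite[Theorem 4.1 and Lemma 4.2]{GK}, $H$ is essentially self-adjoint and bounded below if $V\in L^2_{\rm loc}$, $V_-$ has $\Delta$-bound less than one, and $G_j$ and its weak derivative $\partial_jG_j$ lie in $L^\infty(\R^d;\hh)$. These global assumptions can be replaced by local ones and (S).

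\begin{theorem}
Let $G_j,\partial_jG_j\in L^\infty_{\rm loc}(\R^d;\hh)$ for $j=1,\dots,d$. If (V) and (S) hold, then $H$ is essentially self-adjoint on $\DD$.
\end{theorem}

\noindent\emph{Remark.} The form factors may grow arbitrarily fast. Condition (S) holds on dyadic shells if $V(x)\ge-c|x|^2\log^2|x|$ for large $|x|$, so a constant electric field is allowed.

\begin{proof}
Choose $\rho_n$, $\chi_n$, $P_n$ and $V_n$ as in the proof of Theorem~\ref{thm:mag}. The double commutators are unchanged, so (G3) holds. Let $\vartheta_n\in C_0^\infty(\R^d;\R)$ equal one near the support of $\rho_n$. Let $\Pi_n$ be $-i\nabla+A$ with $G$ replaced by $\vartheta_nG$, and put $H_n=\Pi_n^2+d\Gamma(\omega)+V_n$. Then $H\rho_n=H_n\rho_n$ on $\DD$. The result quoted above applies to $H_n$ and, for small $\eps>0$, to
\[
 (1+\eps)H_n-\eps\Pi_n^2=\Pi_n^2+d\Gamma((1+\eps)\omega)+(1+\eps)V_n .
\]
Hence $[\rho_n,H_n]=2i\nabla\rho_n\cdot\Pi_n+\Delta\rho_n$ is bounded by the form norm of $H_n$. This verifies (L2), and Corollary~\ref{cor} applies.
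\end{proof}

\appendix
\section{Appendix}

Fix a smooth radial function $\varrho\ge1$ on $\R^d$ with $\varrho(x)=|x|$ for $|x|\ge2$. Put
\[
 r=\varrho(x),\qquad\tau=\varrho(\xi),\qquad h=(r\tau)^{-1},\qquad\hat x=x/|x|.
\]
The operator $\tau(D)^\alpha-|D|^\alpha$ is bounded, so the counterexamples may be built with $\tau(D)^\alpha$.

For a positive function $M$, let $S(M)$ be the class of smooth $a(x,\xi)$ with $|\partial_x^\beta\partial_\xi^\gamma a|\le c_{\beta\gamma}Mr^{-|\beta|}\tau^{-|\gamma|}$. We call $M$ a \emph{weight} if $M\in S(M)$. Weights are temperate for the metric $r^{-2}dx^2+\tau^{-2}d\xi^2$, and they are stable under sums, products and real powers. We use the following facts of the Weyl calculus \cite[Theorems 18.5.4, 18.5.10, 18.6.3]{Hor}, for weights $M,M'$ and $a\in S(M)$, $b\in S(M')$.
\begin{itemize}
\item $a^wb^w=(a\#b)^w$, where $a\#b\sim ab+\frac1{2i}\{a,b\}+\cdots$. The term of order $j$ is a bidifferential expression in $a,b$, and it lies in $S(MM'h^j)$. The remainder after the terms of order less than $N$ lies in $S(MM'h^N)$.
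\item $a^w=a_L(x,D)$, where $a_L-a+\frac i2\sum_j\partial_{x_j}\partial_{\xi_j}a\in S(Mh^2)$.
\item Symbols in $S(1)$ give bounded operators on $L^2$.
\end{itemize}
The first lemma is the usual WKB expansion in these classes.

\begin{lemma}\label{lem:wkb}
Let $\Lambda(x)$ be a radial weight that tends to infinity. Let $\theta$ be real and smooth with $\nabla\theta=\pm\Lambda\hat x$ for $|x|\ge2$. Let $M(x,\xi)$ and $A(x)$ be weights, $p\in S(M)$ and $a=a(x)\in S(A)$, and put $X=(\nabla_\xi p)(x,\nabla\theta)$. Then
\[
 e^{-i\theta}p^w(e^{i\theta}a)=p(x,\nabla\theta)a-i\big(X\cdot\nabla a+\tfrac12a\dv X\big)+e,\qquad e\in S\Big(\frac{A\,M(x,\nabla\theta)}{(r\Lambda)^2}\Big),
\]
uniformly for $a$ in bounded subsets of $S(A)$.
\end{lemma}

\begin{proof}
The left side is the smooth function
\[
 (2\pi)^{-d}\iint e^{i[(x-y)\cdot\xi+\theta(y)-\theta(x)]}p_L(x,\xi)a(y)\,dy\,d\xi .
\]
We estimate it near a point $x_0$ with $R=|x_0|$ large. All weights are bounded above and below by powers of $r\tau$. For fixed $\eps>0$, integration by parts in $\xi$ shows that the region $|y-x_0|\ge\eps R$ contributes $O(R^{-\infty})$, with all $x$-derivatives. So we may cut off smoothly to $|y-x_0|\le2\eps R$.

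Substitute $x=Rx'$, $y=R(x'+z)$ and
\[
 \xi=\int_0^1\nabla\theta(x+s(y-x))\,ds+\Lambda(x_0)\zeta .
\]
With $\hbar=(R\Lambda(x_0))^{-1}$, the integral becomes $(2\pi\hbar)^{-d}\iint e^{-iz\cdot\zeta/\hbar}g(x',z,\zeta)\,dz\,d\zeta$, where $g$ is $p_L\,a$ times the cutoff.

For small $\eps$ and $|\zeta|\le1/2$ we have $|\xi-\nabla\theta(x_0)|\le\frac34\Lambda(x_0)$. In this region all derivatives of $g$ are $O\big(A(x_0)M(x_0,\nabla\theta(x_0))\big)$. For $|\zeta|\ge1/4$ we have $|\xi-\nabla\theta(y)|\ge c(\Lambda(x_0)+|\xi|)$. There we return to the variables $(y,\xi)$ and integrate by parts in $y$. Each step gains a factor $R^{-1}(\Lambda(x_0)+|\xi|)^{-1}$, so this part is $O(R^{-\infty})$ with all derivatives.

On the remaining part, stationary phase for the quadratic phase $z\cdot\zeta$ gives $(g-i\hbar\nabla_z\cdot\nabla_\zeta g)|_{z=\zeta=0}$. The error and all its $x'$-derivatives are $O(\hbar^2AM)$. The two explicit terms are
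\[
 p_La-i\nabla_\xi p_L\cdot\nabla a-\frac i2\,a\sum_{j,k}\partial_{\xi_j}\partial_{\xi_k}p_L\;\partial_j\partial_k\theta\qquad\text{at }\xi=\nabla\theta(x).
\]
Inserting the expansion of $p_L$ gives the claim.
\end{proof}

The second lemma turns an oscillating function into an approximate zero mode of a non-negative Schr\"odinger operator. The potential has thin, high walls at the nodes. Let $L_{jk}=x_jD_k-x_kD_j$.

\begin{lemma}\label{lem:walls}
Let $\psi=r^\nu\sin\theta$ with $\theta=r^{m+1}/(m+1)$, $m>0$ and $\nu\in\R$. There is a radial $W\in C^\infty(\R^d;\R)$ such that $r(-\Delta+W)\psi\in L^2$ and
\[
 \sprod{\eta}{(-\Delta+W)\eta}\ge\sum_{j<k}\big\||x|^{-1}L_{jk}\eta\big\|^2\qquad(\eta\in C_0^\infty(\R^d)).
\]
\end{lemma}

\begin{proof}
Put $\eps=e^{-r}$, $\delta=\eps^4$, $Z=(\psi^2+\delta^2)^{1/2}$, $\psi_+=Z+\eps$ and $W=\Delta\psi_+/\psi_+$. The form of $-\Delta+W$ equals $\int\psi_+^2|\nabla(\eta/\psi_+)|^2$. Since $\psi_+$ is radial, dropping the radial derivative gives the inequality. A direct computation shows
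\[
 (-\Delta+W)\psi=\Big(\frac{\psi^2}{Z\psi_+}-1\Big)\Delta\psi+\frac\psi{\psi_+}\Big(\frac{\delta\Delta\delta}Z+\Delta\eps+\frac{|\delta\nabla\psi-\psi\nabla\delta|^2}{Z^3}\Big).
\]
We have $|\delta\Delta\delta|/Z+|\Delta\eps|\le c\eps$ and
\[
 0\le1-\frac{\psi^2}{Z\psi_+}\le\frac{2\eps}{\psi_+}\le2\Big(\frac\eps{|\psi|}\Big)^{1/3},\qquad\frac{|\psi|\delta^2}{\psi_+Z^3}\le\frac\delta{\eps Z}\le\frac1\eps\Big(\frac\delta{|\psi|}\Big)^{1/3}=\Big(\frac\eps{|\psi|}\Big)^{1/3}.
\]
The derivatives of $\psi$ grow at most polynomially, and $|\nabla\delta|\le c\delta$. Hence $|(-\Delta+W)\psi|\le cr^Ne^{-r/3}|\sin\theta|^{-1/3}$ for some $N$. On $|x|\ge2$ we use $\theta$ as the radial variable. The claim follows because $|\sin\theta|^{-2/3}$ is integrable over a period.
\end{proof}

\subsection*{Counterexamples}

Example (1) shows that Hypothesis (d) is optimal. Examples (2) and (3) prove the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:phase}; note that the integral in (ii) always diverges for $\alpha\le1$.

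\medskip\noindent
\textbf{(1)} \emph{Let $b_n,\lambda_n>0$ satisfy $\sum_{n:\,b_n\le K}(\lambda_nb_n)^{-1/2}<\infty$ for every $K$. Then there are $H$ and $(\chi_n)$ satisfying (a)--(c), \eqref{locreg} and $\sum\ph_n^2\le1$, such that $H$ is not essentially self-adjoint.}

\begin{proof}
Remove finitely many indices from each set $\{n:K-1<b_n\le K\}$, $K\in\N$, so that the set $I$ of remaining indices satisfies $\sum_{n\in I}(\lambda_nb_n)^{-1/2}<\infty$ and $b_n\le\lambda_n$ on $I$. If the complement of $I$ is infinite, then $b_n\to\infty$ along it.

Divide $\N$ into consecutive blocks $J_1,J_2,\dots$ as follows. For $n\in I$, the block $J_n$ has $N_n+1$ sites, where $N_n=\lceil\sqrt{\lambda_n/b_n}\,\rceil$, and we put $c_j=\sqrt{\lambda_n/2}$ on it. For $n\notin I$ it has one site, with $c_j=2^n$. Then $\sum_jc_j^{-2}<\infty$. On the finitely supported sequences in $\ell^2(\N)$ let
\[
 (H\eta)_j=c_j(c_{j+1}\eta_{j+1}+c_{j-1}\eta_{j-1}),\qquad c_0=0 .
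\]
The vector $u_j=i^j/c_j$ lies in $D(H^*)$ and $\sprod{u}{H^*u}=i$. So $H$ is not essentially self-adjoint.

For $n\in I$, let $\chi_n$ equal one before $J_n$, decrease linearly from one to zero on $J_n$, and vanish afterwards. Then $\|C_n\|\le\lambda_n/N_n^2\le b_n$, the function $\ph_n$ is supported in $J_n$, and $H\ge-\lambda_n$ on $\ell^2(J_n)$. For $n\notin I$, let $\chi_n$ be the projection onto the first $j$ sites, where $j\in\{0,\dots,n\}$ is maximal with $c_jc_{j+1}\le b_n$. Then $\ph_n=0$ and $\|C_n\|\le b_n$. In both cases $\chi_n\to1$ strongly. Finally, (b) and \eqref{locreg} hold with the finite-dimensional spaces $\DD_n=\chi_n\ell^2(\N)$.
\end{proof}

\noindent
\textbf{(2)} \emph{If $1<\alpha\le2$ and $\int_1^\infty\lambda^{1/\alpha-1}dR<\infty$, then statement (i) of Theorem~\ref{thm:phase} is false.}

\begin{proof}
The function $g=\lambda^{1/\alpha-1}$ is non-increasing, so $\sum_k2^kg(2^k)<\infty$. Let
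\[
 G(x)=5\sum_{k\ge0}\frac{g(2^k)}{1+4^{-k}|x|^2}.
\]
Termwise differentiation shows that $G$ is a radial weight. It tends to zero, it is integrable along rays, and $G(x)\ge g(|x|)$ for $|x|\ge1$. So $\Lambda=G^{-1/(\alpha-1)}$ is a weight that tends to infinity, and $\Lambda^\alpha\le\lambda(|x|)$ for $|x|\ge1$. Thus $V=\mathrm{const}-\Lambda^\alpha$ satisfies the hypothesis of (i). It suffices to show that $H=p^w$, with $p=\tau^\alpha-\Lambda^\alpha\in S(\tau^\alpha+\Lambda^\alpha)$, is not essentially self-adjoint on $C_0^\infty(\R^d)$.

The weight $a=r^{-(d-1)/2}G^{1/2}$ lies in $L^2$. Let $\nabla\theta=\Lambda\hat x$ for $|x|\ge2$. For large $|x|$ we have $p(x,\nabla\theta)=0$, $X=\alpha\Lambda^{\alpha-1}\hat x$ and $a^2X=\alpha|x|^{1-d}\hat x$, which is divergence free. Let $\zeta_R=\zeta(|x|/R)$, where $\zeta$ is real and smooth, zero on $[0,1]$ and one on $[2,\infty)$. Put $u_R=\zeta_Rae^{i\theta}$. For large $R$, Lemma~\ref{lem:wkb} gives
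\[
 p^wu_R=e^{i\theta}(-iaX\cdot\nabla\zeta_R+e_R),\qquad|e_R|\le ca\Lambda^{\alpha-2}r^{-2}\le c'a,
\]
with constants independent of $R$. Hence $u_R\in D(H^*)$. Since $\|u_R\|\to0$, we find $\sprod{u_R}{H^*u_R}\to-i\alpha|\mathbb S^{d-1}|/2$. So $H^*$ is not symmetric.
\end{proof}

\noindent
\textbf{(3)} \emph{For every $\alpha>2$ and $d\ge1$ there is a radial $V\in C^\infty(\R^d;\R)$ such that $|D|^\alpha+V$ is non-negative but not essentially self-adjoint on $C_0^\infty(\R^d)$.}

\begin{proof}
Fix $m>\max\{1,5/(\alpha-2)\}$ and put
\[
 s=\alpha/2,\qquad\kappa=\sqrt{\alpha-2},\qquad\Lambda=r^m,\qquad w=\sqrt s\,\Lambda^{s-1},\qquad t=\tau/\Lambda .
\]
The idea is that the convex function $y\mapsto y^s$ lies above its tangent at $y=\Lambda^2$. So $|D|^\alpha$ is approximately a square plus a second order operator, and Lemma~\ref{lem:walls} makes the latter non-negative. Accordingly, let
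\begin{equation}\label{T}
 T=w^{-1}\tau(D)^\alpha w^{-1}+\Delta+(1-1/s)\Lambda^2,\qquad\Phi(t)=\frac{t^\alpha-1}s-t^2+1 .
\end{equation}
The function $\Phi$ is positive on $[0,\infty)$ except for a double zero at $t=1$, where $\Phi''(1)=2\kappa^2$. Hence $\beta(t)=\operatorname{sgn}(t-1)\sqrt{\Phi(t)}$ is smooth on $(0,\infty)$, with $\beta'(1)=\kappa$. Put
\[
 b=\Lambda\beta(t),\qquad M=\Lambda(1+t)^s,\qquad M_0=r^{-3}\Lambda^{-1},\qquad\mathcal N=\{|t-1|\le1/2\}.
\]
Then $b\in S(M)$, and $|b|\ge cM$ where $|t-1|\ge1/3$. On $\mathcal N$ the weights $M^2h^3$ and $M_0$ are comparable. For large $N$ we have $M^2h^N\le cM_0$ everywhere.

\medskip\noindent
\underline{\emph{Step 1}}. There are a real symbol $\tilde b\in S(M)$, a real $k\in S(M_0)$, a constant $c_0\in\R$, and a smooth real radial $g$ with $|g|\le|x|^{-2}$, such that
\begin{equation}\label{normal}
 T=(\tilde b^w)^2+c_0r^{-2}+\Omega+k^w,\qquad\Omega=\sum_{i<j}L_{ij}\,g\,L_{ij},
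\end{equation}
and such that $\tilde b-b$ agrees on $\{|t-1|<1/3\}$ with an element of $S(r^{-2}\Lambda^{-1})$.

\smallskip
The first order terms of $w^{-1}\#\tau^\alpha\#w^{-1}$ and of $b\#b$ vanish. Therefore the symbol of $T-(b^w)^2$ is $\tau^2-|\xi|^2+e$ modulo $S(M^2h^3)$, where $e\in S(M^2h^2)$ is the difference of the second order terms. The function $\tau^2-|\xi|^2$ lies in $S(M^2h^2)$, since $m\ge1$, and it vanishes on $\mathcal N$ outside a compact set.

Each term of $e$ contracts two $x$-derivatives with two $\xi$-derivatives of functions of $|x|$ and $|\xi|$. So $e$ is affine in $(\hat x\cdot\hat\xi)^2$, with coefficients depending on $|x|$ and $|\xi|$. For $|x|,|\xi|>2$ it is homogeneous of degree $-2$ under $(x,\xi)\mapsto(\nu x,\nu^m\xi)$. Thus, on $\mathcal N$ and outside a compact set,
\[
 e=r^{-2}\big(E_0(t)+E_1(t)\,\varpi\big),\qquad\varpi=\frac{|x\wedge\xi|^2}{(r\Lambda)^2},
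\]
with smooth real functions $E_0,E_1$. Let $c_0=E_0(1)$ and $c_1=E_1(1)$. Choose $g$ with $|g|\le|x|^{-2}$ and $g=c_1r^{-4}\Lambda^{-2}$ for large $|x|$. The symbol of $\Omega$ is $g|x\wedge\xi|^2$ plus a function of $x$ in $S(r^{-4}\Lambda^{-2})$. (For $d=1$, both $\varpi$ and $\Omega$ vanish.)

Let $p$ be the symbol of $T-c_0r^{-2}-\Omega$, and let $\mu=\min\{1,\alpha-2\}$. Since $r^{-2}(1+t^2)\le2M^2h^\mu$, we have $p-b\#b\in S(M^2h^\mu)$. On $\mathcal N$ this symbol equals
\[
 e'=r^{-2}\big(E_0(t)-c_0+(E_1(t)-c_1)\varpi\big)
\]
up to an error that satisfies the estimates of $S(M_0)$. Take a real $\zeta\in C_0^\infty((1/2,3/2))$ with $\zeta(t)=1$ for $|t-1|\le1/3$. As $e'$ vanishes at $t=1$ and $\beta$ has a simple zero there,
\[
 d_0=\frac{\zeta(t)e'}{2b}\in S(r^{-2}\Lambda^{-1})\cap S(Mh^2).
\]
Put $b_1=b+d_0$ and expand $b_1\#b_1-b\#b$ up to a large order $N$. The remainder lies in $S(M_0)$. The terms other than $2bd_0$ are supported in $\mathcal N$ and lie in $S(M^2h^3)$, hence also in $S(M_0)$. So the following holds for $j=1$, with $l_1=(1-\zeta(t))(p-b\#b)$:
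\begin{equation}\label{induct}
 p-b_j\#b_j\in l_j+S(M_0),\qquad l_j\in S(M^2h^{j\mu}),\qquad l_j=0\ \text{ for }|t-1|<1/3,
\end{equation}
where $b_j$ and $l_j$ are real and $b_j-b\in S(Mh^\mu)$.

Given \eqref{induct}, put $d_j=l_j/(2b)\in S(Mh^{j\mu})$ and $b_{j+1}=b_j+d_j$. Expand
\[
 l_j-b_j\#d_j-d_j\#b_j-d_j\#d_j
\]
up to order $N$. The terms $l_j$ and $2bd_j$ cancel. The sum $l_{j+1}$ of the other terms is real, lies in $S(M^2h^{(j+1)\mu})$ and vanishes for $|t-1|<1/3$. The remainder lies in $S(M_0)$. This is \eqref{induct} for $j+1$. For large $j$ we have $l_j\in S(M_0)$, and $\tilde b=b_j$ satisfies \eqref{normal}.

\medskip\noindent
\underline{\emph{Step 2}}. Definition of $V$ and the lower bound.

\smallskip
The operator $M_0^{-1/2}k^wM_0^{-1/2}$ is bounded, so $k^w+c_2M_0\ge0$ on $C_0^\infty(\R^d)$ for some $c_2$. Let
\[
 a=r^{(5-d)/2},\qquad\theta=\frac{r^{m+1}}{m+1},\qquad\psi=a\sin\theta,
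\]
and take $W$ from Lemma~\ref{lem:walls}. With $B=\tilde b^w$, define
\begin{equation}\label{P}
 P=\big(B^2+2\kappa^2r^{-2}\big)+\big(k^w+c_2M_0\big)+\big(-\Delta+W+\Omega\big).
\end{equation}
The last bracket is non-negative by Lemma~\ref{lem:walls} and $|g|\le|x|^{-2}$. So $P\ge2\kappa^2r^{-2}$. By \eqref{T} and \eqref{normal}, $P-w^{-1}\tau(D)^\alpha w^{-1}$ is multiplication by a smooth real radial function. Hence $H:=wPw=\tau(D)^\alpha+V$ with $V$ smooth, real and radial, and
\begin{equation}\label{hardy}
 \sprod{\eta}{H\eta}\ge2\kappa^2\|r^{-1}w\eta\|^2\ge2\kappa^2\|\eta\|^2\qquad(\eta\in C_0^\infty(\R^d)).
\end{equation}
The second inequality holds because $m(\alpha-2)>2$.

\medskip\noindent
\underline{\emph{Step 3}}. $rP\psi\in L^2$.

\smallskip
For large $|x|$ we have $b(x,\pm\nabla\theta)=0$ and $(\nabla_\xi b)(x,\pm\nabla\theta)=\pm\kappa\hat x$. By Lemma~\ref{lem:wkb} and the last assertion of Step 1, for any weight $A(x)$ and $f\in S(A)$,
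\[
 e^{\mp i\theta}B(e^{\pm i\theta}f)=\mp i\kappa\Big(\frac xr\cdot\nabla+\frac{d-1}{2r}\Big)f\quad\text{modulo }S(Ar^{-2}\Lambda^{-1}).
\]
We apply this twice, with $A=a$ and then with $A=a/r$. Since $(\partial_r+\frac{d-1}{2r})^2a=2r^{-2}a$ for $|x|>2$, we obtain
\[
 \big|(B^2+2\kappa^2r^{-2})\psi\big|\le c\,aM_0 .
\]
The function $raM_0=r^{(1-d)/2-m}$ lies in $L^2$, which settles the first bracket in \eqref{P}. It also settles the second, because $r(k^w+c_2M_0)(rM_0)^{-1}$ is bounded. For the third we use $\Omega\psi=0$ and Lemma~\ref{lem:walls}.

\medskip\noindent
\underline{\emph{Step 4}}. $\ker H^*\ne\{0\}$.

\smallskip
The function $u=\psi/w$ lies in $L^2$, because $m(\alpha-2)>5$. By Step 3 and \eqref{hardy},
\[
 |\sprod{u}{H\eta}|=|\sprod{rP\psi}{r^{-1}w\eta}|\le c\,\sprod{\eta}{H\eta}^{1/2}\qquad(\eta\in C_0^\infty(\R^d)).
\]
So there is $v\in Q(H)$ with $u-v\in\ker H^*$. By \eqref{hardy}, $r^{-1}wv\in L^2$. On the other hand $r^{-1}wu=r^{(3-d)/2}\sin\theta\notin L^2$. Hence $u\ne v$. As $H\ge2\kappa^2>0$, it is not essentially self-adjoint. Replacing $\tau(D)^\alpha$ by $|D|^\alpha$ and adding a constant to $V$ completes the proof.
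\end{proof}

\end{document}
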